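\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A $q$-analogue of Ruzsa's problem on sequences\\ that preserve congruences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Using interpolation determinants with large cyclotomic divisors, we prove that an integer
sequence with $u_{n+l}\equiv u_n\pmod{\Phi_l(q)}$ for all $n\ge0$, $l\ge2$ is a polynomial in
$q^n$ whenever $|u_n|=O(q^{cn^2})$ with $c<2/7=0.2857\ldots$. Here $q\ge2$ is an integer and
$\Phi_l$ is the $l$-th cyclotomic polynomial. The full analogue of Ruzsa's conjecture would allow
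every $c<3/\pi^2=0.3039\ldots$, and we do not reach it. We do prove that $3/\pi^2$ is the exact
growth rate at which such sequences become uncountable. Below it, any counterexample satisfies a
linear $q$-recurrence, and its growth rate lies in an explicit discrete set of rational numbers.

\section{Introduction}

A sequence of integers $(u_n)_{n\ge0}$ is called a pseudo-polynomial if
\begin{equation}\label{classical}
u_{n+l}\equiv u_n\pmod{l}\quad\text{for all } n\ge0,\ l\ge1.
\end{equation}
In 1971, Hall \cite{Hall} and Ruzsa \cite{Ruzsa} showed independently that such a sequence is a
polynomial in $n$ if $\limsup|u_n|^{1/n}<e-1$. Ruzsa conjectured that the right condition is
\begin{equation}\label{ruzsa}
\limsup_{n\to\infty}|u_n|^{1/n}<e,
\end{equation}
and a construction in \cite{Hall} shows that $e$ cannot be increased. In 1984, Perelli and Zannier
\cite{PZ} proved that \eqref{classical} and \eqref{ruzsa} imply a linear recurrence with
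polynomial coefficients. In 1996, Zannier \cite{Zannier} obtained the conjecture with $e^{0.75}$ in
place of $e$. More recently, Delaygue and Rivoal \cite{DR} made the recurrence effective, and
Delaygue \cite{Delaygue} used the divisibility of Hankel determinants to treat generating series
with at most two singular directions.

From now on, $q\ge2$ is a fixed integer, $\log$ is the logarithm to the base $q$, and
$\kappa=6/\pi^2=0.6079\ldots$. The $q$-integers and the $q$-binomial coefficients are
\begin{equation}\label{qbinom}
[l]=\frac{q^l-1}{q-1},\qquad
\qb{n}{k}=\prod_{i=0}^{k-1}\frac{q^n-q^i}{q^k-q^i}.
\end{equation}
We shall need three classical facts. The first two are the $q$-Lucas congruence (see \cite{Olive})
and Mertens' estimate for Euler's function (see \cite[Theorem 330]{HW}):
\begin{align}
\qb{al+b}{cl+d}&\equiv\binom{a}{c}\qb{b}{d}\pmod{\Phi_l(q)}
\qquad(a,c\ge0,\ 0\le b,d<l),\label{lucas}\\[5pt]
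\sum_{l\le n}\varphi(l)&=\frac{\kappa}{2}\,n^2+O(n\log n).\label{mertens}
\end{align}
The third (see \cite{BV}) concerns a prime $p$ dividing $\Phi_l(q)$, where $l\ge3$: either $q$ has
order exactly $l$ modulo $p$, or else $p\mid l$ and $p^2\nmid\Phi_l(q)$.

The $q$-analogue of \eqref{classical} is the congruence $u_{n+l}\equiv u_n\pmod{[l]}$. We work
with a weaker condition, and call a sequence of integers \emph{admissible} if
\begin{equation}\label{adm}
u_{n+l}\equiv u_n\pmod{\Phi_l(q)}\quad\text{for all } n\ge0,\ l\ge2.
\end{equation}
The sequence $u$ is called \emph{polynomial} if there is $p\in\Q[x]$ with $u_n=p(q^n)$ for all
$n$. Its \emph{growth rate} is
\[
\lambda(u)=\limsup_{n\to\infty}\frac{\log\max(1,|u_n|)}{n^2}.
\]
Ruzsa's bound $e$ reflects the size of $\operatorname{lcm}(1,\dots,n)$. The same reasoning leads
here to the bound $\lambda(u)<3/\pi^2$.

Earlier work on geometric progressions deals mainly with entire functions. Gel'fond \cite{Gelfond}
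proved that an entire function of sufficiently slow growth with integer values at all $q^n$ is a
polynomial. Congruence conditions were added by B\'ezivin \cite{Bezivin98}, by Pila and Rodriguez
Villegas \cite{PRV} and by Pila \cite{Pila}; the survey \cite{Waldschmidt} gives more references.
Bell and Nguyen \cite{BN} proved an analogue of Ruzsa's conjecture for polynomials over a finite
field, and one step of their proof treats maps whose degree grows linearly along a geometric
progression. For admissible sequences with no analytic hypothesis, we know of no published result
that allows a positive growth rate. The finite differences of Hall and Ruzsa are of no direct use.
Indeed, the $n$-th $q$-difference has a coefficient of size $q^{n(n-1)/2}$, which already exceeds
the available modulus $q^{(3/\pi^2+o(1))n^2}$.

Our main result is as follows.

\begin{thm}\label{main}
Let $u$ be an admissible sequence with $\lambda(u)<3/\pi^2$ that is not polynomial. Then there are
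an integer $m\ge1$ and $A_0,\dots,A_m,B\in\Z[x]$, with $A_m\ne0$, such that
\begin{equation}\label{rec}
\sum_{j=0}^{m}A_j(q^n)\,u_{n+j}=B(q^n)\quad\text{for all large } n.
\end{equation}
Moreover, $2\lambda(u)$ is a rational number $a/b$ in lowest terms with
\begin{equation}\label{constraints}
\frac ab\ge\frac47\qquad\text{and}\qquad b\le m\le\frac{1}{\kappa-a/b}-1.
\end{equation}
In particular, every admissible sequence with $\lambda(u)<2/7$ is polynomial.
\end{thm}

The recurrence \eqref{rec} corresponds to the theorem of Perelli and Zannier, and the last
assertion to that of Zannier. The constant $2/7$ is about $0.94$ times the expected one. The
theorem falls short of the full analogue of Ruzsa's conjecture, because it does not exclude a
discrete set of rational growth rates in $[2/7,3/\pi^2)$.

The proof relies on several known ideas. The extrapolation from initial zeros by congruences goes
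back to \cite{Hall,Ruzsa,PZ}, and we apply it to interpolation determinants in the sense of Laurent
\cite{Laurent}. Powers of $q$ and cyclotomic factors of determinants were exploited in \cite{KRVZ}.
Our zero estimate adapts Shidlovskii's lemma \cite[Chapter 3]{Shidlovskii}.

Section 2 draws some concrete conclusions from Theorem \ref{main} and shows that $3/\pi^2$ is a
true barrier. In Section 3 we derive the recurrence and the rationality of the growth rate. In
Section 4 we prove an inequality with a free parameter, and three of its specializations give the
bound $4/7$.

\section{Concrete consequences of Theorem \ref{main}}

We begin with a lemma on the size of the moduli. Put
\[
d_n=\operatorname{lcm}\big(\Phi_2(q),\dots,\Phi_n(q)\big),\qquad d_0=d_1=1.
\]

\begin{lem}\label{size}
The integer $d_n$ is prime to $q$. Both $\log d_n$ and $\log\prod_{l\le n}\Phi_l(q)$ are equal to
$\kappa n^2/2+O(n\log n)$.
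\end{lem}

\begin{proof}
The first claim holds because $\Phi_l(q)$ divides $q^l-1$. M\"obius inversion gives
$\log\Phi_l(q)=\varphi(l)+O(1)$, so the estimate for the product follows from \eqref{mertens}. For
$l\ge3$, let $\Psi_l$ be the largest divisor of $\Phi_l(q)$ that is prime to $l$. By the third
fact quoted in Section 1, the $\Psi_l$ are pairwise coprime and $\Psi_l\ge\Phi_l(q)/l$. Since
$\Psi_3\cdots\Psi_n\le d_n\le\prod_{l\le n}\Phi_l(q)$, the estimate for $d_n$ follows as well.
\end{proof}

Since $\Phi_l(q)$ divides $[l]$ for $l\ge2$, Theorem \ref{main} applies to the literal
$q$-analogue of \eqref{classical}.

\begin{cor}\label{cor1}
Let $u$ be a sequence of integers with $u_{n+l}\equiv u_n\pmod{[l]}$ for all $n\ge0$, $l\ge1$. If
$\lambda(u)<2/7$, then $u_n$ is a polynomial in $[n]$ with rational coefficients.
\end{cor}

Next let $x_0,x_1,\dots$ be a non-constant integer orbit of a map $x\mapsto qx+s$ with $s\in\Z$.
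Geometric progressions, the Mersenne numbers and the repunits are examples. We have
$x_n=x_0+(x_1-x_0)[n]$, so $[l]$ divides $x_{n+l}-x_n$. Taking $u_n=f(x_n)$ in Corollary
\ref{cor1} gives the following statement.

\begin{cor}\label{cor2}
Let $f$ be an integer-valued function on such an orbit, and assume that $x-y$ divides $f(x)-f(y)$
for all $x,y$ in the orbit. If
\[
\limsup_{n\to\infty}\frac{\log\max(1,|f(x_n)|)}{(\log|x_n|)^2}<\frac27,
\]
then $f$ is the restriction of a polynomial.
\end{cor}

The recurrence \eqref{rec}, combined with the construction from \cite{Hall}, locates the threshold
for countability exactly.

\begin{cor}\label{cor3}
There are only countably many admissible sequences with $\lambda(u)<3/\pi^2$. There are
uncountably many with $\lambda(u)=3/\pi^2$, even if we require $u_i\equiv u_j\pmod{q^i-q^j}$ for
all $i>j$.
\end{cor}

\begin{proof}
A solution of \eqref{rec} is determined by the equation and finitely many initial terms. This
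proves the first claim.

For the second, put $u_0=0$ and suppose that $u_0,\dots,u_{n-1}$ satisfy the required congruences.
For $j<i<n$, the number $\gcd(q^n-q^i,q^n-q^j)$ divides $q^i-q^j$, and hence $u_i-u_j$. By the
Chinese remainder theorem, the conditions $u_n\equiv u_j\pmod{q^n-q^j}$ for $j<n$ define one
residue class modulo $M_n=\operatorname{lcm}_{j<n}(q^n-q^j)$. This class has two elements in
$[M_n,3M_n)$, and either may serve as $u_n$. Now $d_n$ divides $M_n$, which divides
$q^n\prod_{l\le n}\Phi_l(q)$. By Lemma \ref{size}, each resulting sequence has growth rate
$\kappa/2$.
\end{proof}

Finally, \eqref{constraints} bounds the denominator of the growth rate.

\begin{cor}\label{cor4}
No admissible sequence has an irrational growth rate below $3/\pi^2$. For each $c<3/\pi^2$, the
growth rates of admissible sequences take only finitely many values in $[0,c]$.
\end{cor}

\section{A linear $q$-recurrence for growth rates below $3/\pi^2$}

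Let $\mathcal S$ be the space of rational sequences modulo those that are eventually zero. Letting
$R\in\Q(x)$ act as multiplication by $R(q^n)$ makes $\mathcal S$ a vector space over $\Q(x)$. We
identify $\Q(x)$ with the line spanned by the constant sequence $1$. The shift
$(\sigma u)_n=u_{n+1}$ satisfies $\sigma(Ru)=R(qx)\,\sigma u$. Shifts and $\Z[x]$-linear
combinations of admissible sequences are admissible, and these operations do not increase the
largest growth rate.

Three lemmas are needed.

\begin{lem}\label{rational}
An admissible sequence whose class lies in $\Q(x)$ is polynomial.
\end{lem}

\begin{proof}
Let $u_n=p(q^n)+R(q^n)$ for large $n$, where $p\in\Q[x]$ and $R\in\Q(x)$ vanishes at infinity.
Choose an integer $c\ge1$ with $cp\in\Z[x]$. The admissible sequence $w_n=cu_n-cp(q^n)$ tends to
zero, so it is eventually zero. By \eqref{adm}, every $w_n$ is divisible by $\Phi_l(q)$ for all
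large $l$. Hence $w=0$.
\end{proof}

If $\Gamma$ is a free $\Z$-module of integer sequences of rank $N$, Hermite reduction provides a
basis $g^{(0)},\dots,g^{(N-1)}$ and indices $n_0<\dots<n_{N-1}$ such that
\begin{equation}\label{echelon}
g^{(j)}_n=0\quad(n<n_j),\qquad g^{(j)}_{n_j}\ne0.
\end{equation}
Clearly $n_j\ge j$. For any basis of $\Gamma$, the determinant of its values at
$n_0,\dots,n_{N-1}$ equals $\pm\prod_jg^{(j)}_{n_j}$.

\begin{lem}\label{rank}
Let $\mu<\kappa$, and let $v^{(1)},\dots,v^{(r)}$ be admissible sequences with growth rates at most
$\mu/2$. If they are linearly independent over $\Q(x)$, then $r(\kappa-\mu)\le1$.
\end{lem}

\begin{proof}
Otherwise there is $\varepsilon>0$ such that $\delta=\kappa-\mu-2\varepsilon$ exceeds $1/r$. Let
$D$ be large and put $N=rD$. The sequences $q^{kn}v^{(i)}_n$, with $0\le k<D$ and $1\le i\le r$,
form a basis of a $\Z$-module $\Gamma$. Choose $g^{(j)}$ and $n_j$ as in \eqref{echelon}, and let
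$\Delta\ne0$ be the determinant of the numbers $q^{kn_j}v^{(i)}_{n_j}$. Each $g^{(j)}$ is
admissible, so
\[
g^{(j)}_{n_j}\equiv g^{(j)}_{n_j-l}=0\pmod{\Phi_l(q)}\qquad(2\le l\le n_j).
\]
Thus $\prod_jd_{n_j}$ divides $\Delta$.

In increasing order, the exponents $k$ of the columns are $k_j=\lfloor j/r\rfloor$. In decreasing
order they are $D-1-k_j$. By the rearrangement inequality, the explicit power of $q$ in each term
of the expansion of $\Delta$ has exponent between $\sum n_j(D-1-k_j)$ and $\sum n_jk_j$. We also
have, with a constant $C$,
\[
\log d_n\ge(\kappa-\varepsilon)n^2/2-C,\qquad |v^{(i)}_n|\le q^{(\mu+\varepsilon)n^2/2+C}.
\]
Since $d_n$ is prime to $q$, comparing the divisors of $\Delta$ with its size gives
\begin{equation}\label{simple}
\sum_{j=0}^{N-1}\Big(\frac{\delta}{2}\,n_j^2-\frac{2j-N+r}{r}\,n_j\Big)\le O(N\log N).
\end{equation}

The $j$-th summand is a non-decreasing function of $n_j$ on $[j,\infty)$ when $N$ is large. Indeed,
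its derivative there is at least $(\delta-1/r)j$ if $j\le N-r$, and at least $(\delta-1/r)j-1$ if
$j>N-r$. We may therefore replace $n_j$ by $j$ in \eqref{simple}. The left-hand side becomes
$(\delta-1/r)N^3/6+O(N^2)$, which is a contradiction.
\end{proof}

The next lemma is a weak form of the description of growth by a Newton polygon, which is standard
for $q$-recurrences (compare \cite{Bezivin91}). We include a proof.

\begin{lem}\label{slope}
Let $u$ satisfy \eqref{rec} with $m\ge1$, and suppose that $0<\lambda(u)<\infty$. Then
$2\lambda(u)$ is a rational number with denominator at most $m$.
\end{lem}

\begin{proof}
Put $\mu=2\lambda(u)$ and $w_n=u_nq^{-\mu n^2/2}$, so that $|w_n|\le q^{o(n^2)}$. Then
\[
\sum_{j=0}^mA_j(q^n)\,q^{\mu nj+\mu j^2/2}\,w_{n+j}=B(q^n)\,q^{-\mu n^2/2}
\]
for large $n$. If the conclusion fails, the numbers $\deg A_j+\mu j$ with $A_j\neq0$ are distinct.
Solve the equation for the term in which this number is largest. We obtain $\eta>0$ such that, for
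all large $k$,
\[
|w_k|\le q^{-\eta k}\max_{|j|\le m}|w_{k+j}|+q^{-\mu k^2/4}.
\]
Start from $k=n$ and apply this inequality $T=\lfloor n/(2m)\rfloor$ times. All indices stay in
$[n/2,3n/2]$, so
\[
|w_n|\le q^{-\eta nT/2+o(n^2)}+Tq^{-\mu n^2/16}.
\]
Hence $|w_n|\le q^{-cn^2}$ for some $c>0$ and all large $n$. This contradicts $\lambda(u)=\mu/2$.
\end{proof}

If $1,u,\sigma u,\dots$ span a space of finite dimension $m+1$ over $\Q(x)$, we call $m$ the
\emph{order} of $u$. In that case $1,u,\dots,\sigma^{m-1}u$ is a basis, because the span becomes
$\sigma$-stable as soon as one shift depends on the preceding elements. The three lemmas combine
into the following result.

\begin{thm}\label{recurrence}
Let $u$ be admissible and not polynomial, with $\mu=2\lambda(u)<\kappa$. Then $u$ has a finite
order $m$ with $1\le m\le(\kappa-\mu)^{-1}-1$, and it satisfies an equation \eqref{rec} with this
$m$. The number $\mu$ is positive and rational, with denominator at most $m$.
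\end{thm}

\begin{proof}
By Lemma \ref{rank}, the order is finite and $(m+1)(\kappa-\mu)\le1$. By Lemma \ref{rational},
$m\ge1$, and therefore $\mu\ge\kappa-1/2>0$. Expressing $\sigma^mu$ in the basis above and clearing
denominators gives \eqref{rec}. The last claim follows from Lemma \ref{slope}.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to prove that $2\lambda(u)\ge4/7$. For this we change the determinant of Lemma
\ref{rank} in two ways. We add many columns that are polynomials in $q^n$, and we use
$q$-binomial coefficients in place of powers of $q^n$. These new columns are not admissible. The
first lemma shows that the divisibility by $d_n$ nevertheless survives.

\begin{lem}\label{divisibility}
Let $K\ge2D\ge2$. Let $g$ be a $\Z$-linear combination of sequences $\qb{n}{k}$ with $k<K$ and of
sequences $\qb{n}{k}w_n$ with $k<D$ and $w$ admissible. If $M\ge K$ and $g_0=\dots=g_{M-1}=0$,
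then $d_M$ divides $g_M$.
\end{lem}

\begin{proof}
Fix $l$ with $2\le l\le M$. Let $w$ be admissible, and let $k=cl+d<D$ with $0\le d<l$. The matrix
$\big(\qb{b}{e}\big)_{0\le b,e<l}$ is unitriangular, so there are integers $\gamma_e$ with
\[
\qb{b}{d}w_b=\sum_{e=0}^{l-1}\gamma_e\qb{b}{e}\qquad(0\le b<l).
\]
For $n=al+b$ with $0\le b<l$, the congruences \eqref{lucas} and \eqref{adm} give
\[
\qb{n}{k}w_n\equiv\binom ac\sum_{e=0}^{l-1}\gamma_e\qb{b}{e}
\equiv\sum_{e=0}^{l-1}\gamma_e\qb{n}{cl+e}\pmod{\Phi_l(q)}.
\]
If $c=0$, the lower indices on the right are less than $l$. If $c\ge1$, they are less than
$2cl\le2k<K$. In both cases they are less than $M$. Hence there are integers $\gamma'_k$ with
\[
g_n\equiv\sum_{k<M}\gamma'_k\qb{n}{k}\pmod{\Phi_l(q)}\quad\text{for all } n.
\]
Taking $n=0,\dots,M-1$ in turn shows that $\Phi_l(q)$ divides every $\gamma'_k$. It therefore
divides $g_M$.
\end{proof}

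The second lemma keeps the indices $n_j$ close to $j$.

\begin{lem}\label{zeros}
Let $u$ be as in Theorem \ref{recurrence}. There are an admissible non-polynomial sequence $v$, of
order $m\ge2$ and with $\lambda(v)\le\lambda(u)$, and a constant $C$ with the following property.
Let $K\ge D\ge1$, and let $p_0,\dots,p_m\in\Q[x]$ be not all zero, with $\deg p_0<K$ and
$\deg p_i<D$ for $i\ge1$. Then the sequence
\[
g_n=p_0(q^n)+\sum_{i=1}^mp_i(q^n)\,v_{n+i-1}
\]
has a non-zero term with $n<K+mD+C$.
\end{lem}

\begin{proof}
Inside the span of $1,u,\sigma u,\dots$, choose a $\sigma$-stable subspace $U\supsetneq\Q(x)$ of
least dimension, say $m+1$. Take any element of $U\setminus\Q(x)$. After multiplication by a
suitable non-zero polynomial, it is represented by an admissible sequence $v$ with
$\lambda(v)\le\lambda(u)$. By the minimality of $U$, this $v$ has order $m$. By Theorem
\ref{recurrence}, $2\lambda(v)$ is a fraction in $(0,1)$ with denominator at most $m$. Hence
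$m\ge2$.

There is at most one $\sigma$-stable hyperplane of $U$ that does not contain $1$. For if $G\ne G'$
were two of them, then $(G\cap G')+\Q(x)$ would be $\sigma$-stable of dimension $m\ge2$, against
the minimality of $U$. If this hyperplane exists, we call it $G_0$ and choose $v$ in it. Then
$v,\dots,\sigma^{m-1}v$ is a basis of $G_0$.

There are $R_0,\dots,R_m\in\Q(x)$ and an index $\nu$ such that no $R_i$ has a pole at $q^n$ for
$n\ge\nu$, and
\begin{equation}\label{vrec}
v_{n+m}=R_0(q^n)+\sum_{i=1}^mR_i(q^n)\,v_{n+i-1}\qquad(n\ge\nu).
\end{equation}
If $G_0$ exists, then $R_0=0$. Repeated use of \eqref{vrec} gives
\[
g_{n+j}=p_{j0}(q^n)+\sum_{i=1}^mp_{ji}(q^n)\,v_{n+i-1}\qquad(0\le j\le m,\ n\ge\nu),
\]
where $p_{ji}\in\Q(x)$ and $p_0$ contributes only to the $p_{j0}$. Consequently, there are a
non-zero polynomial $T$ and a constant $C_1$, depending only on $v$, such that all $Tp_{ji}$ are
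polynomials with
\[
\deg Tp_{j0}\le K+C_1,\qquad \deg Tp_{ji}\le D+C_1\quad(i\ge1).
\]

Suppose that $g_n=0$ for all $n<M$. If $p_1=\dots=p_m=0$, then $M<K$. Otherwise $g\notin\Q(x)$, so
the span $G$ of $g,\sigma g,\dots$ satisfies $G+\Q(x)=U$. There are two cases.

If $G=U$, then $g,\dots,\sigma^mg$ is a basis of $U$. Thus $\det(Tp_{ji})_{0\le j,i\le m}$ is a
non-zero polynomial of degree at most $K+mD+(m+1)C_1$. It vanishes at $q^n$ for $\nu\le n<M-m$,
because there the matrix annihilates $(1,v_n,\dots,v_{n+m-1})$.

If $G\ne U$, then $G=G_0$ and all $p_{j0}$ are zero. Thus
$\det(Tp_{ji})_{0\le j<m,\,1\le i\le m}$ is a non-zero polynomial of degree at most $mD+mC_1$. At
the same points $q^n$, the matrix annihilates $(v_n,\dots,v_{n+m-1})$. This vector is not zero,
since otherwise \eqref{vrec} with $R_0=0$ would make $v$ eventually zero. So the determinant again
vanishes at these points.

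In both cases, counting zeros gives $M\le K+mD+(m+1)C_1+\nu+m$.
\end{proof}

We can now sharpen Lemma \ref{rank}. The parameter $\theta$ below is the proportion of polynomial
columns.

\begin{thm}\label{inequality}
Let $v$ and $m$ be as in Lemma \ref{zeros}, and let $\mu\ge2\lambda(v)$. For every rational number
$\theta$ with $2/(m+2)\le\theta<1$, we have
\begin{equation}\label{key}
(\kappa-\mu)(1-\theta^3)\le\frac{(1-\theta)^3}{m}+\theta^3\,\frac{m(1-\mu)^2}{m\mu+1}.
\end{equation}
\end{thm}

\begin{proof}
Put $t=1/m$. Let $D$ tend to infinity through values for which $K=\theta mD/(1-\theta)$ is an
integer, and put $H=mD$ and $N=K+H$. Then $K=\theta N$, $H=(1-\theta)N$ and $K\ge2D$. Let $\Gamma$
be generated by the $N$ sequences
\[
\qb{n}{k}\quad(0\le k<K),\qquad \qb{n}{k}v_{n+i}\quad(0\le k<D,\ 0\le i<m).
\]
By \eqref{qbinom} and Lemma \ref{zeros}, they are linearly independent, and the indices in
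\eqref{echelon} satisfy $n_{N-1}<N+C$. Hence $j\le n_j\le j+C$ for all $j$.

Let $\Delta$ be the determinant whose $j$-th row consists of the numbers
\[
q^{kn_j}\quad(0\le k<K),\qquad q^{kn_j}v_{n_j+i}\quad(0\le k<D,\ 0\le i<m).
\]
We speak of columns of the first and of the second kind, and call $k$ the exponent of a column. By
\eqref{qbinom} and triangular column operations,
\[
\Delta=\pm\prod_{j=0}^{N-1}g^{(j)}_{n_j}\prod_{\text{columns}}
q^{k(k-1)/2}(q-1)(q^2-1)\cdots(q^k-1)\ne0.
\]
We find two coprime divisors of $\Delta$ and then bound it from above.

\medskip
\emph{The cyclotomic divisor.} By Lemma \ref{divisibility}, $\Delta$ is divisible by
\[
\Theta=\prod_{j=K}^{N-1}d_{n_j}\prod_{\text{columns}}(q-1)(q^2-1)\cdots(q^k-1),
\]
which is prime to $q$. Lemma \ref{size} gives $6\log\Theta=\kappa(N^3-K^3)+K^3+mD^3+o(N^3)$. That
is,
\begin{equation}\label{est1}
\frac{6\log\Theta}{N^3}=\kappa(1-\theta^3)+\theta^3+t^2(1-\theta)^3+o(1).
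\end{equation}

\medskip
\emph{The power of $q$.} Write $y_+=\max(y,0)$. The number of columns with exponent at least $h$
is $N_h=(K-h)_++m(D-h)_+$. Consider a term in the expansion of $\Delta$, and let $k_j$ be the
exponent of the column that it uses in row $j$. Then
\[
\sum_jn_jk_j\ge\sum_{h\ge1}\ \sum_{j:\,k_j\ge h}j\ge\sum_{h\ge1}\binom{N_h}{2}=:V.
\]
So $q^V$ divides $\Delta$. Comparison with an integral gives
\[
V=\frac{K^3}{6}+\frac{m^2D^3}{6}+m\Big(\frac{KD^2}{2}-\frac{D^3}{6}\Big)+O(N^2),
\]
and therefore
\begin{equation}\label{est2}
\frac{6V}{N^3}=\theta^3+t(1-\theta)^3+3t\theta(1-\theta)^2-t^2(1-\theta)^3+o(1).
\end{equation}

\medskip
\emph{The upper bound.} Consider again one term of the expansion. Let $\epsilon_j$ be $1$ if row
$j$ uses a column of the second kind, and $0$ otherwise. Since $n_j=j+O(1)$, the term has absolute
value at most $q^{S+o(N^3)}$, uniformly, where
\[
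S=\sum_{j=0}^{N-1}\Big(jk_j+\epsilon_j\frac{\mu j^2}{2}\Big)
\le\sum_{y=1}^{N-1}\ \sum_{j\ge y}(k_j+\epsilon_j\mu y).
\]
Fix $y$, and suppose that the rows $j<y$ use $z$ columns of the first kind and $y-z$ of the second
kind. The remaining columns of the first kind have exponents summing to at most $(K^2-z^2)/2$.
Those of the second kind have exponents summing to at most $t(H^2-(y-z)^2)/2$. Put
$\beta=(\mu+t)/(1+t)$. The inner sum is at most
\begin{align*}
&\frac{K^2-z^2}{2}+t\,\frac{H^2-(y-z)^2}{2}+\mu y(H-y+z)\\[5pt]
&\quad=\frac{K^2+tH^2}{2}+\mu Hy-\Big(\frac t2+\mu-\frac{(1+t)\beta^2}{2}\Big)y^2
-\frac{1+t}{2}(z-\beta y)^2.
\end{align*}
As $z\le K$, we have $(z-\beta y)^2\ge(\beta y-K)_+^2$. Moreover,
\[
\int_0^N(\beta y-K)_+^2\,dy\ge\frac{(\beta N-K)^3}{3\beta}.
\]
Summation over $y$ now yields
\begin{align*}
\frac{6S}{N^3}&\le3\theta^2+3t(1-\theta)^2+3\mu(1-\theta)-t-2\mu+(1+t)\beta^2
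-\frac{1+t}{\beta}(\beta-\theta)^3+o(1)\\[5pt]
&=\mu+t(2-3\theta)+\frac{(1+t)^2}{\mu+t}\,\theta^3+o(1).
\end{align*}
There are $N!=q^{o(N^3)}$ terms, so the same bound holds for $6\log|\Delta|/N^3$.

\medskip
We have $\Theta q^V\le|\Delta|$. Using \eqref{est1} and \eqref{est2} and letting $N\to\infty$, we
find
\[
\kappa(1-\theta^3)+2\theta^3+t(1-\theta)^3+3t\theta(1-\theta)^2
\le\mu+t(2-3\theta)+\frac{(1+t)^2}{\mu+t}\,\theta^3.
\]
The two identities
\[
\frac{(1+t)^2}{\mu+t}=2+t-\mu+\frac{(1-\mu)^2}{\mu+t},\qquad
2-3\theta+\theta^3=2(1-\theta)^3+3\theta(1-\theta)^2
\]
turn this inequality into \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{recurrence} gives everything except the bound $2\lambda(u)\ge4/7$. Suppose that
$2\lambda(u)<4/7$, and take $v$ and its order $m\ge2$ from Lemma \ref{zeros}. By Theorem
\ref{recurrence}, $2\lambda(v)$ is a fraction below $4/7$ with denominator at most $m$. The pairs
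$(1/2,4/7)$ and $(5/9,4/7)$ are Farey neighbours. So a fraction strictly between $1/2$ and $4/7$
has denominator at least $9$, and one strictly between $5/9$ and $4/7$ has denominator at least
$16$.

If $2\le m\le8$, then $2\lambda(v)\le1/2$. With $\mu=\theta=1/2$, inequality \eqref{key} reads
\[
7\Big(\kappa-\frac12\Big)\le\frac1m+\frac{m}{2m+4}\le\frac34.
\]
Thus $\kappa\le17/28=0.6071\ldots$.

If $9\le m\le15$, then $2\lambda(v)\le5/9$. Take $\mu=5/9$ and $\theta=1/3$, and use
$m/(m\mu+1)<1/\mu$. We get
\[
26\Big(\kappa-\frac59\Big)\le\frac89+\frac{16}{45}.
\]
Thus $\kappa\le353/585=0.6034\ldots$.

If $m\ge16$, take $\mu=4/7$ and $\theta=1/3$. In the same way,
\[
26\Big(\kappa-\frac47\Big)\le\frac12+\frac{9}{28}.
\]
Thus $\kappa\le439/728=0.6030\ldots$.

Each case contradicts $\kappa=6/\pi^2=0.6079\ldots$.
\end{proof}

For $m=7$ and $\mu=4/7$, inequality \eqref{key} is true for every $\theta\in[0,1]$, so the argument
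stops at the growth rate $2/7$. Corollaries \ref{cor3} and \ref{cor4} suggest that the remaining
rates do not occur either. We record the statement that is left open.

\begin{conj}
Every admissible sequence with $\lambda(u)<3/\pi^2$ is polynomial.
\end{conj}

\end{document}
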